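\documentclass[12pt,a4paper]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bzero}{\boldsymbol{0}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Nloc}{\mathscr{N}_{s,\mathrm{loc}}}
\newcommand{\Nglob}{\mathscr{N}_{s,\mathrm{glob}}}
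\newcommand{\NStri}{\mathscr{N}_{s,\mathrm{Stri}}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short existence proof for fractional Kohn-Sham equations]
{A short proof of existence for time-dependent fractional Kohn-Sham Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Breteaux, Fantechi and Faupin on the local existence of weak $H^s$ solutions to Kohn-Sham equations with dispersion relation $(1-\Delta)^s$, $s\in(0,\frac32)$. A frequency cut-off turns the equations into an ordinary differential equation. One localized mass estimate shows that its solutions are relatively compact in norm, so that one can pass to the limit directly. We make explicit the gauge invariance on which the theorem rests: it is automatic for density functionals, and the statement is false without it. Global existence follows from the same argument, and we also recover well-posedness for $s\ge1$.
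\end{abstract}

\maketitle

\section{Introduction}

In Density Functional Theory, interacting electrons are described by orbitals which are coupled only through their total density \cite{KS,RG}. The usual exchange potential, a multiple of the cube root of the density, is not smooth. If the kinetic energy is pseudo-relativistic, the dispersive estimates moreover lose derivatives, and the standard fixed point argument is not available.

Breteaux, Fantechi and Faupin \cite{BFF} constructed solutions in this situation by a weak compactness method. Most of the work in that method goes into identifying the weak limit of the non-linear term. We show here that this step can be avoided. The non-linearity does not transport mass, and the kinetic term transports it at a rate controlled by the energy. The approximate solutions are therefore relatively compact in norm from the outset.

\subsection{The Time-Dependent Fractional Kohn-Sham Equations}

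Fix $s\in(0,\frac32)$ and let $A=(1-\Delta)^s$ on $\R^3$. The unknown is a sequence of orbitals $\bpsi=(\psi_k)_{k\in\N}$, with density $\rho_{\bpsi}=\sum_k|\psi_k|^2$, and the equations are
\begin{equation}\label{eq:KS}
i\partial_t\bpsi=A\bpsi+\bg(\bpsi),\qquad \bpsi(0)=\bphi .
\end{equation}
The model case is
\begin{equation}\label{eq:model}
\bg(\bpsi)=\big(V+w*\rho_{\bpsi}+\mu\rho_{\bpsi}^\alpha\big)\bpsi ,
\end{equation}
with $V$, $w$ and $\mu$ real. As in \cite{BFF}, we treat abstract non-linearities $\bg=(g_k)_{k\in\N}$.

\subsection{Notations}

Bold letters denote sequences indexed by $k$, on which operators act componentwise. For $a\in\R$ we write $\cH^a=\ell^2(H^a(\R^3))$ and
\[
\|\bu\|_a^2=\sum_k\int(1+|\xi|^2)^a|\hat u_k(\xi)|^2\diff\xi,
\qquad
\langle\bu,\bv\rangle=\sum_k\int\overline{u_k}\,v_k\diff x,
\]
with the unitary Fourier transform. The same bracket is used for duality pairings and for single orbitals. For $2\le r<2_s^*:=\frac6{3-2s}$ we set
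\[
\sigma_r=3\Big(\frac12-\frac1r\Big)\in[0,s),\qquad
p_{s,r}=\frac{r(2^*_s-2)}{2(2^*_s-r)}=\frac{s}{s-\sigma_r}.
\]
Sobolev's inequality and its dual form give
\begin{equation}\label{eq:sobolev}
\cH^{\sigma_r}\hookrightarrow\ell^2(L^2\cap L^r),\qquad
\ell^2(L^2+L^{r'})\hookrightarrow\cH^{-\sigma_r},
\end{equation}
and H\"older's inequality in $(k,\xi)$ gives
\begin{equation}\label{eq:interp}
\|\bu\|_a\le\|\bu\|_{-s}^{\frac{s-a}{2s}}\,\|\bu\|_s^{\frac{s+a}{2s}},\qquad |a|\le s.
\end{equation}
Constants $C_R$ depend only on $R$, $s$ and $\bg$, and may change from line to line.

\subsection{Assumptions}

Let $\nu\in[2,2_s^*)$, $X=\ell^2(L^2\cap L^\nu)$ and $X'=\ell^2(L^2+L^{\nu'})$, and let $\bg:X\to X'$ be continuous. The following conditions are those of \cite{BFF}.
\begin{itemize}[leftmargin=3.2em]
\item[(N1)] $\bg(\bzero)=\bzero$.
\item[(N2)] On each ball of $\cH^s$ there is $L$ such that $\|\bg(\bu)-\bg(\bv)\|_{X'}\le L\|\bu-\bv\|_X$.
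\item[(N2')] $\bg$ is a finite sum of continuous maps $\bg_j:\ell^2(L^{\nu_j})\to\ell^2(L^{\nu_j'})$, where $2\le\nu_j<\min\{2_s^*,6\}$ and $\nu=\max_j\nu_j$, and on each ball of $\cH^s$ there is $L$ such that
\[
\|\bg_j(\bu)-\bg_j(\bv)\|_{\ell^2(L^{\nu_j'})}\le L\|\bu-\bv\|_{\ell^2(L^{\nu_j})}.
\]
\item[(N3)] There is $\sG:X\to\R$ with $\frac{\diff}{\diff\tau}\sG(\bu+\tau\bv)|_{\tau=0}=\re\langle\bg(\bu),\bv\rangle$ for all $\bu,\bv\in X$.
\item[(N4)] There are $b\in(0,1)$ and a locally bounded $D:(0,\infty)\to(0,\infty)$ such that $\sG(\bu)\ge-\frac b2\|\bu\|_s^2-D(\|\bu\|_0)$ for all $\bu\in\cH^s\setminus\{\bzero\}$.
\end{itemize}
We write $\bg\in\Nloc$ if (N1), (N2) and (N3) hold for some $\nu$. Adding (N4) defines $\Nglob$, and adding (N2') defines $\NStri$. The energy is
\[
\cE(\bu)=\tfrac12\|\bu\|_s^2+\sG(\bu).
\]

Besides these conditions, \cite[Section 1.1]{BFF} makes the standing restriction that the functionals depend on the orbitals only through the density. We retain only the following consequence of it.
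\begin{itemize}[leftmargin=3.2em]
\item[(G)] For all $\bu\in\cH^s$, $k\in\N$ and $\chi\in L^\infty(\R^3;\R)$,
\[
\im\langle u_k,g_k(\bu)\rangle=0\qquad\text{and}\qquad\im\langle\chi\bu,\bg(\bu)\rangle=0.
\]
\end{itemize}
The restriction is not repeated in the theorems of \cite{BFF}, but they are false under the numbered conditions alone (Subsection \ref{sub:counter}). The proof in \cite{BFF} uses the identity $\im\int_B\overline{u_k}\,g_k(\bu)=0$ for every $k$ and every ball $B$. This identity is attributed there to (N3), from which it does not follow, and it implies (G). Thus (G) holds both in the setting of \cite{BFF} and whenever the proof given there applies.

\subsection{Main results}

\begin{definition}
Let $I\ni0$ be an open interval. A weak solution on $I$ is a function $\bpsi\in L^\infty(I;\cH^s)\cap W^{1,\infty}(I;\cH^{-s})$ with $\bpsi(0)=\bphi$ which satisfies \eqref{eq:KS} in $\cH^{-s}$ for almost every $t$. A strong solution is a solution in $\sC(I;\cH^s)\cap\sC^1(I;\cH^{-s})$.
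\end{definition}

Our main purpose is to prove the local existence theorem \cite[Theorem 1.5]{BFF}.

\begin{theorem}\label{thm:local}
Let $s\in(0,\frac32)$, let $\bg\in\Nloc$ satisfy {\rm(G)}, and let $M>0$. There is $T(M)>0$ such that, whenever $\|\bphi\|_s\le M$, \eqref{eq:KS} has a weak solution on $I=(-T(M),T(M))$ with
\begin{equation}\label{eq:reg}
\bpsi\in\sC(I;\cH^s_{\mathrm{weak}})\cap\bigcap_{r\in[2,2_s^*)}\sC^{0,1/(2p_{s,r})}\big(I;\ell^2(L^r)\big)
\end{equation}
and, for every $t\in I$,
\begin{enumerate}[label=\roman*)]
\item $\|\psi_k(t)\|_{L^2}=\|\varphi_k\|_{L^2}$ for all $k\in\N$;
\item $\|\bpsi(t)\|_s\le2M$;
\item $\cE(\bpsi(t))\le\cE(\bphi)$.
\end{enumerate}
\end{theorem}

The same construction gives the global result \cite[Theorem 1.6]{BFF}, with no gluing of local solutions.

\begin{theorem}\label{thm:global}
Let $s\in(0,\frac32)$ and let $\bg\in\Nglob$ satisfy {\rm(G)}. For every $\bphi\in\cH^s$, \eqref{eq:KS} has a weak solution on $I=\R$ satisfying \eqref{eq:reg}, i) and iii).
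\end{theorem}

For completeness we also deduce \cite[Theorem 1.8]{BFF}. That deduction is the classical one and we claim no novelty for it.

\begin{theorem}\label{thm:wp}
Let $s\in[1,\frac32)$ and let $\bg\in\NStri$ satisfy {\rm(G)}. For every $\bphi\in\cH^s$, \eqref{eq:KS} has a unique maximal strong solution $\bpsi$, defined on an open interval $I_{\max}(\bphi)$. Moreover,
\begin{enumerate}[label=\roman*)]
\item $\|\bpsi(t)\|_s\to\infty$ as $t$ tends to a finite endpoint of $I_{\max}(\bphi)$;
\item $\cE(\bpsi(t))$ and each $\|\psi_k(t)\|_{L^2}$ are constant;
\item for every compact interval $K\ni0$, the set of $\bphi$ with $K\subset I_{\max}(\bphi)$ is open in $\cH^s$, and $\bphi\mapsto\bpsi$ is continuous from this set to $\sC(K;\cH^s)$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the literature}

For the non-relativistic Kohn-Sham equations we refer to \cite{Jerome,SCB,PS} and to the survey in \cite{BFF}. Here we compare methods of proof.

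The proof of Theorem \ref{thm:local} in \cite{BFF} adapts the scheme of Cazenave and Weissler \cite{CW}, \cite[Theorem 3.3.5]{Caz}. This scheme was applied to scalar fractional equations in \cite[Proposition 4.1]{CHHO}. Okazawa, Suzuki and Yokota \cite{OSY} gave an abstract version, in which the required property of weak limits of the non-linearity is a hypothesis, to be checked in each application. In the scheme, one regularizes $\bg$ and extracts weak limits $\bpsi$ of the solutions and $\boldsymbol f$ of the non-linear terms. One proves $\im(\overline{\psi_k}f_k)=0$ by compact embeddings on balls, and deduces that the auxiliary equation $i\partial_t\bpsi=A\bpsi+\boldsymbol f$ conserves mass. This gives convergence in norm, and finally $\boldsymbol f=\bg(\bpsi)$.

We replace this whole chain by the differential inequality \eqref{eq:key}. There is no unknown limit $\boldsymbol f$, no auxiliary equation and no Sobolev space on a ball. We need neither $L^p$ bounds for a regularizing operator nor the existence and energy conservation theorem \cite[Theorem 3.3.1]{Caz}, since mass and energy are differentiated only along solutions of an ordinary differential equation. Apart from Sobolev's inequality, the tools are the theorems of Cauchy-Lipschitz, Kolmogorov-Riesz and Arzel\`a-Ascoli.

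Two other short constructions are known, but they do not cover Theorem \ref{thm:local}. The classical compactness method \cite{Lions,GV} passes to the limit in local non-linearities, whereas here $\bg$ need not even be weakly continuous (take $\bg(\bu)=\|\bu\|_0^2\,\bu$). Hayashi \cite{Hay} shows that approximate solutions form a Cauchy sequence. This requires an estimate strong enough to give uniqueness, which is not known in our generality.

Several of our ingredients are borrowed. The frequency cut-off is the usual Friedrichs-Galerkin approximation, and Lemma \ref{lem:time} is the argument of \cite{Caz}, also used in \cite{BFF}. Localized mass estimates are a standard tool, see for instance \cite[Section 3]{Hay}. Expressing decay in space as equicontinuity of the Fourier transform is the idea of Pego's compactness criterion \cite{Pego}, and of L\'evy's continuity theorem. Our contribution is to combine the last two devices at the level of the truncated equations, with the weight $|e^{i\eta\cdot x}-1|^2$, whose commutator with $A$ is explicit for every $s$.

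\subsection{Outline of the article}

Section \ref{sec:ex} discusses (G) and is not used afterwards. Sections \ref{sec:prelim} and \ref{sec:local} contain the complete proof of Theorem \ref{thm:local}. Theorems \ref{thm:global} and \ref{thm:wp} are proved in Sections \ref{sec:global} and \ref{sec:wp}. No result of \cite{BFF} is used.

\section{Examples of non-linear terms}\label{sec:ex}

\subsection{Density functionals}

Condition (G) is evident if $\bg(\bu)$ is the product of $\bu$ with a real potential, as in \eqref{eq:model}. More generally, we have the following.

\begin{lemma}
If {\rm(N3)} holds and $\sG(\bu)$ depends only on $\rho_{\bu}$, then {\rm(G)} holds.
\end{lemma}

\begin{proof}
Let $\bv$ have $k$-th component $i\chi u_k$ and all other components zero. Then $\rho_{\bu+\tau\bv}=\rho_{\bu}+\tau^2\chi^2|u_k|^2$, so $\sG(\bu+\tau\bv)$ is even in $\tau$. Its derivative at $0$ vanishes, which by (N3) means that $\im\langle\chi u_k,g_k(\bu)\rangle=0$. Taking $\chi=1$ gives the first identity, and summing over $k$ gives the second.
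\end{proof}

\subsection{The need for a gauge condition}\label{sub:counter}

Let $\bg(\bu)=(u_1,u_0,0,\dots)$ and $\sG(\bu)=\re\langle u_0,u_1\rangle$. Then (N1)--(N4) and (N2') hold with $\nu=2$. Since $\bg$ is linear and bounded on $\cH^0$, weak solutions are unique by Duhamel's formula and Gronwall's lemma. For $\bphi=(f,0,\dots)$ with $f\neq0$, the solution is
\[
\bpsi(t)=e^{-itA}(f\cos t,\,-if\sin t,\,0,\dots),
\]
and it violates i) of Theorem \ref{thm:local}. Hence (G) cannot be deleted from the theorems. We do not know whether its first identity alone would suffice.

\section{Preliminary estimates}\label{sec:prelim}

From now on $\bg\in\Nloc$ satisfies (G), and $\sigma:=\sigma_\nu<s$.

\subsection{Control of the non-linearities}

For $\|\bu\|_s,\|\bv\|_s\le R$, we have
\begin{equation}\label{eq:g}
\|\bg(\bu)\|_{-\sigma}\le C_R,\qquad
\|\bg(\bu)-\bg(\bv)\|_{-\sigma}+|\sG(\bu)-\sG(\bv)|\le C_R\|\bu-\bv\|_\sigma .
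\end{equation}
Indeed, the bounds on $\bg$ follow from (N1), (N2) and \eqref{eq:sobolev}, and the bound on $\sG$ follows by integrating (N3) along the segment from $\bv$ to $\bu$. The Gateaux derivative $\cE'(\bu)=\re\langle A\bu+\bg(\bu),\cdot\,\rangle$ is thus continuous, so that $\cE$ is of class $\sC^1$ on $\cH^s$.

\subsection{A commutator estimate}

For $\eta\in\R^3$, let
\[
\chi_\eta(x)=|e^{i\eta\cdot x}-1|^2=2-e^{i\eta\cdot x}-e^{-i\eta\cdot x}.
\]

\begin{lemma}\label{lem:comm}
There is $C=C(s)$ such that, for all $|\eta|\le1$ and $\bu\in\cH^s$,
\[
\|\chi_\eta\bu\|_s\le C\|\bu\|_s,\qquad
|\im\langle\chi_\eta\bu,A\bu\rangle|\le C|\eta|\,\|\bu\|_s^2 .
\]
\end{lemma}

\begin{proof}
The symbol $\omega(\xi)=(1+|\xi|^2)^s$ satisfies $|\nabla\log\omega|\le s$. Therefore
\[
\omega(\xi\pm\eta)\le C\omega(\xi),\qquad
|\omega(\xi)-\omega(\xi+\eta)|\le C|\eta|\,\omega(\xi)^{1/2}\omega(\xi+\eta)^{1/2}.
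\]
The Fourier transform of $\chi_\eta u_k$ is $2\hat u_k-\hat u_k(\cdot-\eta)-\hat u_k(\cdot+\eta)$. This gives the first bound and, after a shift of $\xi$ in one term,
\[
\im\langle\chi_\eta\bu,A\bu\rangle
=\sum_k\int\big(\omega(\xi)-\omega(\xi+\eta)\big)
\im\big(\overline{\hat u_k(\xi)}\,\hat u_k(\xi+\eta)\big)\diff\xi .
\]
The second bound follows from the Cauchy-Schwarz inequality.
\end{proof}

\section{Local existence}\label{sec:local}

\subsection{The truncated Kohn-Sham equations}

For $n\ge1$, let $P_n$ be the Fourier multiplier by the indicator function of $\{|\xi|\le n\}$. Given $\bphi\in\cH^s$, we consider in $P_n\cH^0$ the equation
\begin{equation}\label{eq:KSn}
i\partial_t\bpsi^n=A\bpsi^n+P_n\bg(\bpsi^n),\qquad\bpsi^n(0)=P_n\bphi .
\end{equation}

\begin{lemma}
Equation \eqref{eq:KSn} has a unique solution $\bpsi^n\in\sC^1(\R;P_n\cH^0)$. For all $t$ and $k$,
\begin{equation}\label{eq:cons}
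\|\psi_k^n(t)\|_{L^2}=\|P_n\varphi_k\|_{L^2},\qquad\cE(\bpsi^n(t))=\cE(P_n\bphi).
\end{equation}
\end{lemma}

\begin{proof}
All the norms $\|\cdot\|_a$ are equivalent on $P_n\cH^0$. By \eqref{eq:g}, the right-hand side of \eqref{eq:KSn} is Lipschitz on bounded subsets of this space, and the Cauchy-Lipschitz theorem gives a unique maximal solution. As $P_n$ fixes $\bpsi^n$ and $\partial_t\bpsi^n$, we have, using (G) in the first line,
\begin{align*}
\partial_t\|\psi_k^n\|_{L^2}^2&=2\im\langle\psi_k^n,A\psi_k^n+g_k(\bpsi^n)\rangle=0,\\
\partial_t\,\cE(\bpsi^n)&=\re\langle A\bpsi^n+P_n\bg(\bpsi^n),\partial_t\bpsi^n\rangle
=\re\langle i\partial_t\bpsi^n,\partial_t\bpsi^n\rangle=0 .
\end{align*}
In particular $\|\bpsi^n\|_0$ is constant, and the solution is global.
\end{proof}

On any interval where $\|\bpsi^n\|_s\le R$, \eqref{eq:KSn} and \eqref{eq:g} give $\|\partial_t\bpsi^n\|_{-s}\le C_R$. By \eqref{eq:interp}, for $t,t'$ in such an interval,
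\begin{equation}\label{eq:holder}
\|\bpsi^n(t)-\bpsi^n(t')\|_a\le C_R|t-t'|^{\frac{s-a}{2s}},\qquad 0\le a<s .
\end{equation}

\begin{lemma}[A common time interval]\label{lem:time}
For every $M>0$ there is $T(M)>0$ such that, if $\|\bphi\|_s\le M$, then $\|\bpsi^n(t)\|_s\le2M$ for all $n$ and all $|t|<T(M)$.
\end{lemma}

\begin{proof}
Suppose that $\|\bpsi^n\|_s$ takes the value $2M$, and let $t$ be a time of smallest modulus at which it does. Conservation of energy, \eqref{eq:g} and \eqref{eq:holder} yield
\[
3M^2\le\|\bpsi^n(t)\|_s^2-\|\bpsi^n(0)\|_s^2
=2\sG(\bpsi^n(0))-2\sG(\bpsi^n(t))\le C_{2M}|t|^{\frac{s-\sigma}{2s}} .
\]
This is a positive lower bound on $|t|$, independent of $n$ and $\bphi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

We recall the Kolmogorov-Riesz theorem (see \cite{HH}): a bounded subset of $L^2(\R^3)$ is relatively compact if, uniformly over its elements $f$,
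\[
\lim_{N\to\infty}\int_{|\xi|>N}|f(\xi)|^2\diff\xi=0
\qquad\text{and}\qquad
\lim_{\eta\to0}\|f(\cdot-\eta)-f\|_{L^2}=0 .
\]

\begin{prop}\label{prop:limit}
Let $I\ni0$ be an open interval, and suppose that $\|\bpsi^n(t)\|_s\le R$ for all $n$ and all $t\in I$. Then \eqref{eq:KS} has a weak solution on $I$ which is bounded by $R$ in $\cH^s$ and satisfies \eqref{eq:reg}, i) and iii) of Theorem \ref{thm:local}.
\end{prop}

\begin{proof}
Let $\br^n=(P_n-1)\bg(\bpsi^n)$. It contains only frequencies $|\xi|>n$, so by \eqref{eq:g},
\begin{equation}\label{eq:error}
i\partial_t\bpsi^n=A\bpsi^n+\bg(\bpsi^n)+\br^n,\qquad\|\br^n\|_{-s}\le C_R\,n^{\sigma-s}\quad\text{on }I.
\end{equation}

\emph{Step 1: Compactness.} For $|\eta|\le1$, consider the localized mass
\[
m_n(t,\eta)=\langle\chi_\eta\bpsi^n(t),\bpsi^n(t)\rangle
=\sum_k\big\|\hat\psi^n_k(t,\cdot-\eta)-\hat\psi_k^n(t,\cdot)\big\|_{L^2}^2 .
\]
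By (G), the term $\bg(\bpsi^n)$ in \eqref{eq:error} does not contribute to its time derivative. Hence Lemma \ref{lem:comm} gives
\begin{equation}\label{eq:key}
|\partial_tm_n|=2\big|\im\langle\chi_\eta\bpsi^n,A\bpsi^n+\br^n\rangle\big|
\le C_R\big(|\eta|+n^{\sigma-s}\big).
\end{equation}
Fix $t\in I$. Integrating from $0$ to $t$, we obtain
\[
m_n(t,\eta)\le2\|(e^{i\eta\cdot x}-1)\bphi\|_0^2+8\|P_n\bphi-\bphi\|_0^2+C_R|t|\big(|\eta|+n^{\sigma-s}\big).
\]
Given $\varepsilon>0$, there are $n_0$ and $\delta>0$ such that the right-hand side is less than $\varepsilon$ for $n\ge n_0$ and $|\eta|\le\delta$. For each of the finitely many $n<n_0$, $m_n(t,\eta)\to0$ as $\eta\to0$ by dominated convergence. Thus
\[
\lim_{\eta\to0}\,\sup_n m_n(t,\eta)=0 .
\]
For each $k$, the set $\{\hat\psi_k^n(t)\}_n$ therefore satisfies the second Kolmogorov-Riesz condition. It satisfies the first because $\int_{|\xi|>N}|\hat\psi^n_k(t)|^2\le R^2N^{-2s}$. By Plancherel's theorem, $\{\psi_k^n(t)\}_n$ is relatively compact in $L^2$. Moreover $\|\psi^n_k(t)\|_{L^2}\le\|\varphi_k\|_{L^2}$ by \eqref{eq:cons}, and this bound is square summable in $k$. Hence $\{\bpsi^n(t)\}_n$ is relatively compact in $\cH^0$.

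\emph{Step 2: Passage to the limit.} By Step 1, \eqref{eq:holder} and the Arzel\`a-Ascoli theorem, a subsequence of $(\bpsi^n)$ converges in $\cH^0$, locally uniformly on $I$, to a function $\bpsi$. The bound in $\cH^s$ shows that $\bpsi^n(t)\rightharpoonup\bpsi(t)$ in $\cH^s$ for every $t$, that $\|\bpsi(t)\|_s\le R$, and that $\bpsi$ is weakly continuous in $\cH^s$. By \eqref{eq:interp}, the convergence is locally uniform in $\cH^a$ for every $a<s$. So $\bpsi$ inherits \eqref{eq:holder}, and the choice $a=\sigma_r$ gives \eqref{eq:reg}, by \eqref{eq:sobolev}.

By \eqref{eq:g}, $\bg(\bpsi^n)\to\bg(\bpsi)$ in $\cH^{-\sigma}$ and $\sG(\bpsi^n)\to\sG(\bpsi)$, locally uniformly. We integrate \eqref{eq:error} in time and take the limit in $\cH^{-2s}$:
\[
\bpsi(t)=\bphi-i\int_0^t\big(A\bpsi(\tau)+\bg(\bpsi(\tau))\big)\diff\tau .
\]
The integrand is bounded and weakly continuous in $\cH^{-s}$, so $\bpsi$ belongs to $W^{1,\infty}(I;\cH^{-s})$ and is a weak solution. Finally, we let $n\to\infty$ in \eqref{eq:cons}. The first identity gives i). The second, with the weak lower semicontinuity of $\|\cdot\|_s$, gives
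\[
\cE(\bpsi(t))\le\liminf_n\cE(\bpsi^n(t))=\lim_n\cE(P_n\bphi)=\cE(\bphi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
By Lemma \ref{lem:time}, Proposition \ref{prop:limit} applies with $R=2M$ and $I=(-T(M),T(M))$.
\end{proof}

\section{Extension to global solutions}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:global}]
If $P_n\bphi=\bzero$, then $\bpsi^n=\bzero$. For all other $n$, the numbers $\|P_n\bphi\|_0$ are non-decreasing and bounded, so they lie in a compact subset of $(0,\infty)$. By (N4) and \eqref{eq:cons},
\[
\frac{1-b}{2}\,\|\bpsi^n(t)\|_s^2\le\cE(P_n\bphi)+D(\|P_n\bphi\|_0),\qquad t\in\R .
\]
The right-hand side is bounded in $n$, and Proposition \ref{prop:limit} applies with $I=\R$.
\end{proof}

\section{Well-posedness}\label{sec:wp}

In this section $s\in[1,\frac32)$ and $\bg\in\NStri$. We identify a weak solution with its continuous representative in $\cH^{-s}$. It is then bounded in $\cH^s$ at every time, and continuous in $\cH^a$ for $a<s$ by \eqref{eq:interp}.

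\subsection{Dispersive estimates and uniqueness}

The free evolution satisfies
\[
\|e^{-itA}\|_{L^1\to L^\infty}\le C|t|^{-3/2}.
\]
For $s=1$ this is read off the kernel. For $s>1$, the function $(1+r^2)^s$ satisfies hypotheses (H1)--(H4) of \cite{GPW} with $m_1=\alpha_1=2s$ and $m_2=\alpha_2=2$. Then \cite[Theorem 1 (a), (c)]{GPW} bounds the $j$-th inhomogeneous Littlewood-Paley piece of $e^{-itA}$, from $L^1$ to $L^\infty$, by $C|t|^{-3/2}2^{3j(1-s)}$, and we sum over $j\ge0$.

By \cite[Theorem 1.2]{KT}, a unitary group with this decay satisfies
\begin{equation}\label{eq:stri}
\|e^{-itA}f\|_{L^q_tL^r_x}\le C\|f\|_{L^2},\qquad
\Big\|\int_0^te^{-i(t-\tau)A}F(\tau)\diff\tau\Big\|_{L^q_tL^r_x}\le C\|F\|_{L_t^{\tilde q'}L_x^{\tilde r'}}
\end{equation}
for $r,\tilde r\in[2,6)$, $2/q=\sigma_r$ and $2/\tilde q=\sigma_{\tilde r}$. Since $\tilde q'<2<q$, Minkowski's inequality allows us to replace each space $L^p_x$ in \eqref{eq:stri} by $\ell^2(L^p_x)$.

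\begin{lemma}\label{lem:stab}
Let $\bpsi$ and $\tilde\bpsi$ be weak solutions on a bounded interval $I$, both bounded by $R$ in $\cH^s$. Then
\[
\sup_{t\in I}\|\bpsi(t)-\tilde\bpsi(t)\|_0\le C(R,|I|)\,\|\bpsi(0)-\tilde\bpsi(0)\|_0 .
\]
\end{lemma}

\begin{proof}
Let $\bw=\bpsi-\tilde\bpsi$ and $2/q_j=\sigma_{\nu_j}<1$. For an interval $J\subset I$ and $t_0\in J$, the quantity
\[
Z=\|\bw\|_{L^\infty(J;\cH^0)}+\sum_j\|\bw\|_{L^{q_j}(J;\ell^2(L^{\nu_j}))}
\]
is finite by \eqref{eq:sobolev}. Duhamel's formula, \eqref{eq:stri}, (N2') and H\"older's inequality in time give
\[
Z\le C\|\bw(t_0)\|_0+C_R\max_j|J|^{1-2/q_j}Z .
\]
Thus $Z\le2C\|\bw(t_0)\|_0$ when $|J|$ is small in terms of $R$. We conclude by covering $I$ with finitely many such intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm:wp}}

We use the following fact twice.
\begin{itemize}
\item[$(*)$] If $(\bu^{(m)})$ is bounded in $\cH^s$, $\bu^{(m)}\to\bu$ in $\cH^0$ and $\cE(\bu^{(m)})\to\cE(\bu)$, then $\bu^{(m)}\to\bu$ in $\cH^s$.
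\end{itemize}
Indeed, $\sG(\bu^{(m)})\to\sG(\bu)$ by \eqref{eq:interp} and \eqref{eq:g}, so that we have both weak convergence and convergence of the norms in $\cH^s$.

Let $\bpsi$ be a weak solution bounded by $R$, and let $t_1,t_2$ be two times in its domain with $|t_1-t_2|<T(R)$. By Lemma \ref{lem:stab}, between these times $\bpsi$ coincides with the solution of Theorem \ref{thm:local} issued from $\bpsi(t_1)$, and also with the one issued from $\bpsi(t_2)$. So the masses are conserved and the energy inequality holds in both directions, which proves ii). By $(*)$, $\bpsi$ is continuous in $\cH^s$, and by the equation it is a strong solution. Uniqueness now defines the maximal solution. If $\|\bpsi(t_m)\|_s\le M$ along a sequence tending to a finite endpoint, Theorem \ref{thm:local} applied at $t_m$ extends $\bpsi$ beyond that endpoint for large $m$. This proves i).

For iii), let $K\subset I_{\max}(\bphi)$, $M=1+\max_K\|\bpsi\|_s$, and $\bphi^{(m)}\to\bphi$ in $\cH^s$. For large $m$, the corresponding solutions $\bpsi^{(m)}$ exist and are bounded by $2M$ for $|t|<T(M)$. Let $t_m\to t$ in $K_0=K\cap[-\frac12T(M),\frac12T(M)]$. Then $\bpsi^{(m)}(t_m)\to\bpsi(t)$ in $\cH^0$ by Lemma \ref{lem:stab}, hence in $\cH^s$ by ii) and $(*)$. Thus $\bpsi^{(m)}\to\bpsi$ in $\sC(K_0;\cH^s)$. Restarting from the endpoints of $K_0$, with the same $M$, we cover $K$ in finitely many steps. \qed

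\end{document}
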